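\documentclass[a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\strucA}{\mathcal A}
\newcommand{\strucB}{\mathcal B}
\newcommand{\graphG}{\mathcal G}
\newcommand{\classA}{\mathfrak A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the dichotomy for succinct\\ representations of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A d-representation stores the homomorphisms from a relational structure $\strucA$ to a structure $\strucB$ as a circuit of unions and Cartesian products. Berkholz and Vinall-Smeeth proved that, when the arity is bounded, a class of left-hand-side structures has d-representations of polynomial size exactly if it has bounded treewidth. Their two proofs of the lower bound combine random graphs with structural graph theory: the excluded grid theorem in one case, highly connected sets in the other.

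We give a short proof that needs only the definition of treewidth and elementary linear algebra. The hard structure $\strucB$ is the orthogonality relation on $\mathbb F_2^{2d}$. For this structure every parse tree of a d-representation yields a tree decomposition of $\strucA$, and the lower bound follows by counting.
\end{abstract}

\section{Introduction}

Homomorphisms between finite relational structures describe both the solutions of a constraint satisfaction problem and the answers to a join query. For left-hand-side restrictions of bounded arity, their complexity is governed by treewidth. Under standard complexity assumptions, the tractable classes are those with cores of bounded treewidth for the decision problem~\cite{Grohe}, and those of bounded treewidth for the counting problem~\cite{DJ}.

Our subject is the space needed to store the whole set $\Hom(\strucA,\strucB)$. The \emph{d-representations} of Olteanu and Z\'avodn\'y~\cite{OZ} build this set from assignments to single elements, using unions and products and sharing intermediate results. If all unions are disjoint, the representation is \emph{deterministic} and supports efficient counting and enumeration. Berkholz and Vinall-Smeeth established the following unconditional dichotomy.

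\begin{theorem}[\cite{BV23}]\label{thm:main}
Let $\classA$ be a class of structures over a signature $\sigma$ whose symbols have arity at most $r\in\mathbb N$. The following statements are equivalent.
\begin{enumerate}
\item The treewidth of the structures in $\classA$ is bounded.
\item Some polynomial-time algorithm, given $\strucA\in\classA$ and a $\sigma$-structure $\strucB$, outputs a deterministic d-representation of $\Hom(\strucA,\strucB)$.
\item For some $c\in\mathbb N$, all $\strucA\in\classA$ and all $\sigma$-structures $\strucB$, the set $\Hom(\strucA,\strucB)$ has a d-representation, deterministic or not, of size $O\big((\|\strucA\|+\|\strucB\|)^c\big)$.
\end{enumerate}
\end{theorem}

The difficult implication is from (3) to (1), and we give a new proof of it in Sections~\ref{s:lower} and~\ref{s:dichotomy}. Call an element of $\strucA$ \emph{pinned} at a gate if it takes few values in the derivations that use this gate. We choose $\strucB$ so that a constant fraction of all maps are homomorphisms, but two adjacent elements cannot vary independently over large sets. As a result, the pinned elements along any derivation give a tree decomposition of $\strucA$. If the treewidth is large, every derivation must therefore use a gate or wire at which many elements are pinned. Such a gate or wire serves only a small fraction of the homomorphisms, so there must be many of them.

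\subparagraph*{Related work}
The original proof~\cite{BV23} bounds the size of treelike representations of the cliques in a random graph and extends this bound to circuits. It then reaches arbitrary structures through a chain of reductions and the excluded grid theorem. The simplest earlier proof that we know is the second one by the same authors~\cite{BV26}, which gives the stronger bound $\|\strucB\|^{\Omega(w)}$ for treewidth $w$ and fixed arity. It reduces structures to graphs and takes a random graph as the target. It then uses the characterisation of treewidth by highly connected sets, and studies rectangle covers whose partitions split such a set evenly, showing that many edges cross each partition. Our proof also gives $\|\strucB\|^{\Omega(w)}$. It needs no reduction, no randomness, no balanced partitions and no theorem about treewidth.

Several ingredients are borrowed. The use of a dense target without large bicliques comes from~\cite{BV23}, and pinning is a version, for single elements, of the small gates defined there. Exchanging subtrees of parse trees is a standard tool for monotone circuits~\cite{JS}, and it also underlies rectangle covers in knowledge compilation~\cite{BCMS}. Our bound on orthogonal sets is the textbook rectangle bound for the inner product function~\cite{KN}.

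The idea of reading a tree decomposition off a parse tree is due to Komarath, Pandey and Rahul~\cite{KPR}, who applied it to monotone arithmetic circuits for homomorphism polynomials. The inputs of their circuits are edges, and a gate determines the images of the vertices in its bag. As explained in~\cite{BV23}, their lower bound does not transfer to d-representations. What we add is a way to define the bags when the inputs are single elements and a gate need not determine any value. This step is reminiscent of Vatshelle's comparison of treewidth with maximum matching width~\cite{Vat}, where bags are assembled from vertex covers of cuts. Related cut measures are used for DNNF lower bounds in~\cite{ACMS}.

\section{Preliminaries}

\subparagraph*{Structures and Homomorphisms}
A $\sigma$-structure $\strucA$ has a finite non-empty universe $A$ and a relation $R^\strucA$ of the appropriate positive arity for each $R\in\sigma$. The signature may be infinite, but the size $\|\strucA\|:=\sum_{R\in\sigma}|R^\strucA|$ is finite. A map $h\colon A\to B$ belongs to $\Hom(\strucA,\strucB)$ if it sends each tuple of each $R^\strucA$ to a tuple of $R^\strucB$. Two distinct elements are adjacent in the \emph{Gaifman graph} of $\strucA$ if some tuple contains both.

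We keep the convention of~\cite{BV23} that Gaifman graphs are connected, so that $|A|\le r\|\strucA\|+1$.\footnote{The convention can be dropped if the universe is counted in the size. The lower bound does not use that $\strucA$ is connected, and for the upper bound one takes a product over the components of $\strucA$.}

\subparagraph*{Tree Decompositions}
A \emph{tree decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree. For every vertex, the nodes whose bags contain it must form a non-empty subtree, and every edge must lie within some bag. The \emph{treewidth} is the least $w$ for which there is a decomposition with all bags of size at most $w+1$. For a structure, it is the treewidth of the Gaifman graph.

\section{Factorised Representations}\label{s:FR}

We use the circuit model of~\cite{BV23}. A \emph{factorisation circuit} $C$ over $A$ and $B$ is a directed acyclic graph with a single sink. Its nodes are \emph{gates} and its edges are \emph{wires}, directed from children to parents. The size $\|C\|$ counts both gates and wires. Each gate $g$ has a \emph{domain} $\dom(g)\subseteq A$ and computes a set $S_g$ of maps from $\dom(g)$ to $B$, according to its type.
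\begin{itemize}
\item An \emph{input gate} has no children and carries a label $\{a\mapsto x\}$ with $a\in A$ and $x\in B$. Its domain is $\{a\}$, and $S_g$ consists of this one map.
\item A \emph{$\cup$-gate} has children $g_1,\dots,g_j$, $j\ge1$, which all have the same domain as $g$. It computes $S_{g_1}\cup\dots\cup S_{g_j}$.
\item A \emph{$\times$-gate} has children $g_1,\dots,g_j$, $j\ge1$, whose domains partition $\dom(g)$. It computes $\{h_1\cup\dots\cup h_j\mid h_i\in S_{g_i}\}$.
\end{itemize}

\begin{definition}
A \emph{d-representation} of $\Hom(\strucA,\strucB)$ is a factorisation circuit over $A$ and $B$ whose sink computes this set. It is \emph{deterministic} if the children of each $\cup$-gate compute pairwise disjoint sets. By convention, the empty circuit represents the empty set.
\end{definition}

\subparagraph*{Parse trees}
A \emph{parse tree} of a d-representation $C$ is obtained by descending from the sink, keeping all children of each $\times$-gate reached and exactly one child of each $\cup$-gate reached, together with the corresponding wires. No gate is reached twice, because the children of a $\times$-gate have disjoint non-empty domains.

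By induction on the gates, a parse tree $T$ has exactly one leaf for each $a\in A$, and this leaf lies in the subtree rooted at $g$ precisely when $a\in\dom(g)$. The labels of the leaves form a map $h_T\colon A\to B$. By the same induction, the maps $h_T$ are exactly those computed by the sink, that is, the homomorphisms.

If two parse trees $T$ and $T'$ both contain $g$, we may replace the subtree of $T$ rooted at $g$ by the subtree of $T'$ rooted at $g$. We call this \emph{grafting at $g$}. The result is a parse tree whose map agrees with $h_{T'}$ on $\dom(g)$ and with $h_T$ elsewhere.

\subparagraph*{Upper bounds on representation size}
The positive half of the dichotomy is the following known result. We include a proof in Appendix~\ref{ap:upper}.

\begin{theorem}[\cite{OZ}]\label{thm:upper}
Fix $w\in\mathbb N$. Given $\strucA$ of treewidth at most $w$ and any $\strucB$, one can compute in polynomial time a deterministic d-representation of $\Hom(\strucA,\strucB)$ of size $O(|A|\cdot|B|^{w+1})$.
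\end{theorem}

\section{A lower bound from orthogonal vectors}\label{s:lower}

Throughout this section, $\sigma$ has arity at most $r$ and $\strucA$ is a $\sigma$-structure whose Gaifman graph $\graphG$ has $k$ vertices, $m\ge1$ edges and treewidth $w$. We prove the following bound.

\begin{theorem}\label{thm:lower}
For every $q=2^d$ with $d\ge1$ there is a $\sigma$-structure $\strucB$ with $\|\strucB\|\le\|\strucA\|\,q^{2r}$ such that every d-representation of $\Hom(\strucA,\strucB)$ has size at least $2^{-m}q^{w+1}$.
\end{theorem}

\subsection{The hard instance}\label{ss:instance}

Let $B:=\mathbb F_2^{2d}$, so that $|B|=q^2$. For $x,y\in B$ write $x\perp y$ if
\[
\sum_{i=1}^d (x_iy_{d+i}+x_{d+i}y_i)=0 .
\]
This is the standard symplectic form. It is non-degenerate and symmetric, and $x\perp x$ for all $x$. For sets, $X\perp Y$ means that $x\perp y$ for all $x\in X$ and $y\in Y$.

If $R^\strucA\ne\emptyset$, let $R^\strucB$ consist of all tuples of the right arity whose entries are pairwise orthogonal. Otherwise let $R^\strucB:=\emptyset$. Then $\|\strucB\|\le\|\strucA\|\,q^{2r}$. Also $\strucB$ is connected, since $m\ge1$ and the zero vector is orthogonal to every vector.

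\begin{lemma}\label{lem:instance}
The structure $\strucB$ has the following properties.
\begin{enumerate}
\item[(i)] A map $h\colon A\to B$ is a homomorphism if and only if $h(a)\perp h(b)$ for all edges $\{a,b\}$ of $\graphG$.
\item[(ii)] If $X,Y\subseteq B$ and $X\perp Y$, then $|X|\le q$ or $|Y|\le q$.
\item[(iii)] $|\!\Hom(\strucA,\strucB)|\ge 2^{-m}|B|^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) is the definition of $\strucB$, once we note that repeated entries in a tuple of $\strucA$ impose no condition, as $x\perp x$.

For (ii), suppose $|X|>2^d$. Then $X$ spans a space of dimension greater than $d$. Its orthogonal complement contains $Y$ and has dimension less than $d$.

For (iii), choose the values of $h$ one at a time. If $a$ has $j$ neighbours whose values are already chosen, then $h(a)$ has to solve $j$ homogeneous linear equations, which leaves at least $2^{-j}|B|$ choices. The numbers $j$ sum to $m$.
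\end{proof}

\subsection{From parse trees to tree decompositions}

Let $C$ be a d-representation of $\Hom(\strucA,\strucB)$. For a gate $g$ and any $a\in A$, whether or not it lies in $\dom(g)$, put
\[
H_g(a):=\{h_T(a)\mid T\text{ is a parse tree containing }g\}.
\]
We say that $a$ is \emph{pinned at $g$} if $|H_g(a)|\le q$. It is pinned at a wire if it is pinned at one of the two ends of that wire.

\begin{lemma}\label{lem:pinned}
Every parse tree contains a gate or a wire at which at least $w+1$ elements are pinned.
\end{lemma}

\begin{proof}
Fix a parse tree $T$ and let $\ell_a$ be its leaf for $a\in A$. All paths below are paths in $T$. Note that $a$ is pinned at $\ell_a$, where it has a single value.

\begin{claim}\label{claim:down}
If $a$ is pinned at a gate $p$ of $T$ and $a\in\dom(p)$, then $a$ is pinned at every gate $g$ on the path from $p$ down to $\ell_a$.
\end{claim}

\begin{proof}[Proof of Claim]
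Let $T'$ be a parse tree containing $g$. Grafting $T'$ into $T$ at $g$ gives a parse tree that contains $p$ and sends $a$ to $h_{T'}(a)$. Hence $H_g(a)\subseteq H_p(a)$.
\end{proof}

\begin{claim}\label{claim:edge}
If $\{a,b\}$ is an edge of $\graphG$, then at every gate $g$ on the path between $\ell_a$ and $\ell_b$ at least one of $a$ and $b$ is pinned.
\end{claim}

\begin{proof}[Proof of Claim]
Any two parse trees $T_1,T_2$ containing $g$ share a gate whose domain contains exactly one of $a$ and $b$. Indeed, $g$ itself is such a gate unless it is the top of the path. In that case $g$ is a $\times$-gate, and we take its child towards $\ell_a$. Grafting at the shared gate gives a homomorphism with $a\mapsto h_{T_1}(a)$ and $b\mapsto h_{T_2}(b)$. So $H_g(a)\perp H_g(b)$ by (i), and the claim follows from (ii).
\end{proof}

Let $U_a$ be the largest subtree of $T$ that contains $\ell_a$ and consists of gates at which $a$ is pinned. We show that for every edge $\{a,b\}$ of $\graphG$,
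\begin{equation}\label{eq:touch}
\text{some wire of $T$ has one end in $U_a$ and the other in $U_b$.}
\end{equation}
Let $p$ be the top of the path between $\ell_a$ and $\ell_b$. By Claim~\ref{claim:edge} and symmetry we may assume that $b$ is pinned at $p$. Walk along the path from $\ell_b$ to $\ell_a$. If $b$ is pinned throughout, the last wire satisfies~\eqref{eq:touch}. Otherwise let $g$ be the first gate at which $b$ is not pinned. By Claim~\ref{claim:down}, $g$ comes after $p$, so $a\in\dom(g)$. Now $a$ is pinned at $g$ by Claim~\ref{claim:edge}, and on the rest of the path by Claim~\ref{claim:down}. Thus $g$ lies in $U_a$ and the gate before it lies in $U_b$, which proves~\eqref{eq:touch}.

Subdivide every wire of $T$, obtaining a tree whose nodes are the gates and wires of $T$. Put $a$ into the bags of all gates in $U_a$ and of all wires with an end in $U_a$. These nodes form a non-empty subtree, and by~\eqref{eq:touch} every edge of $\graphG$ lies in a bag. So we have a tree decomposition of $\graphG$, and one of its bags has at least $w+1$ elements. All of them are pinned at the gate or wire to which that bag belongs.
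\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a gate or wire of $C$ at which at least $w+1$ elements are pinned. The parse trees containing it give at most $q$ values to each of these elements, so they produce at most $q^{w+1}|B|^{k-w-1}$ different maps. By Lemma~\ref{lem:pinned}, every homomorphism is produced in this way at some gate or wire. Therefore
\begin{equation}\label{eq:count}
|\!\Hom(\strucA,\strucB)|\;\le\;\|C\|\cdot q^{w+1}|B|^{k-w-1}.
\end{equation}
Together with (iii) this gives $\|C\|\ge 2^{-m}(|B|/q)^{w+1}=2^{-m}q^{w+1}$.
\end{proof}

\section{The representation dichotomy}\label{s:dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} shows that (1) implies (2). Statement (2) implies (3) because the output of a polynomial-time algorithm has polynomial size.

Now assume (3) with exponent $c$, and fix $\strucA\in\classA$ of treewidth $w\ge1$. Its Gaifman graph has $m\ge 1$ edges. By Theorem~\ref{thm:lower}, for all $q=2^d$,
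\[
2^{-m}q^{w+1}=O\big((\|\strucA\|+\|\strucA\|\,q^{2r})^c\big).
\]
Letting $d\to\infty$ with $\strucA$ fixed yields $w+1\le 2rc$. This bound does not depend on $\strucA$, so (1) holds.
\end{proof}

\section{Conclusion}

We have derived the dichotomy from one family of explicit instances and one lemma about parse trees. The proof gives the lower bound $\Omega(\|\strucB\|^{(w+1)/(2r)})$ for every fixed structure of treewidth $w\ge1$ and arity at most $r$. The factor $2$ comes only from the choice of instance. Appendix~\ref{ap:sharp} shows that a random target gives $\Omega((n/\log n)^{w+1})$ for $n=|B|$, which matches Theorem~\ref{thm:upper} up to a polylogarithmic factor.

For unbounded arity the relevant measure is submodular width, and the best lower bound that we know has an exponent proportional to its fourth root~\cite{BV26}. Our dense instances are too large for that setting. It would be interesting to know whether a weighted form of pinning can improve this exponent.

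\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{ap:upper}

This is the standard dynamic programme behind the construction in~\cite{OZ}.

\begin{proof}
For fixed $w$, Bodlaender's algorithm~\cite{Bod} takes a graph of treewidth at most $w$ and returns, in linear time, a tree decomposition with bags of size at most $w+1$. Apply it to the Gaifman graph of $\strucA$ and root the tree. Let $t_a$ be the highest node whose bag contains $a$, and order $A$ by non-decreasing depth of $t_a$. For $K\subseteq A$, let $N(K)$ be the set of elements outside $K$ with a neighbour in $K$.

We define \emph{blocks} recursively. The set $A$ is a block. If $K$ is a block with least element $a$, then the connected components $K_1,\dots,K_j$ of $K\setminus\{a\}$ are blocks, the \emph{sub-blocks} of $K$. There are $|A|$ blocks in total. Since $N(K_i)\subseteq N(K)\cup\{a\}$, induction shows that all elements of $N(K)$ precede all elements of $K$.

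As $K$ is connected, the nodes whose bags meet $K$ form a subtree, and its root is $t_a$. Every $b\in N(K)$ occurs in a bag of this subtree, and $t_b$ is no deeper than $t_a$. So $b$ lies in the bag of $t_a$, as does $a$. Hence $|N(K)|\le w$.

For $f\colon N(K)\to B$, let $S(K,f)$ be the set of maps $h\colon K\to B$ such that $f\cup h$ preserves all tuples of $\strucA$ that meet $K$. In particular $S(A,\emptyset)=\Hom(\strucA,\strucB)$. Call $x\in B$ \emph{admissible} if $f_x:=f\cup\{a\mapsto x\}$ preserves all tuples whose only element in $K$ is $a$. Every other tuple meeting $K$ meets exactly one sub-block $K_i$ and lies within $K_i\cup N(K_i)$. Therefore
\[
S(K,f)=\bigcup_{x\text{ admissible}}\Big(\big\{\{a\mapsto x\}\big\}\times S\big(K_1,f_x|_{N(K_1)}\big)\times\dots\times S\big(K_j,f_x|_{N(K_j)}\big)\Big).
\]
The union is disjoint, because its terms differ at $a$.

Turn these equations into gates, treating sub-blocks first. Omit products with an empty factor and create no gate for an empty set. Finally, delete all gates with no path to the gate for $S(A,\emptyset)$, and return the empty circuit if there is no such gate. A block with $j$ sub-blocks contributes $O((j+1)|B|^{w+1})$ gates and wires, and the numbers $j$ sum to $|A|-1$. This gives the size bound, and the construction takes polynomial time.
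\end{proof}

\section{A near-optimal bound in the size of the universe}\label{ap:sharp}

This appendix is not needed for Theorem~\ref{thm:main}. It combines Lemma~\ref{lem:pinned} with the random graphs used in~\cite{BV23,BV26}.

\begin{theorem}
Fix a $\sigma$-structure $\strucA$ of treewidth $w\ge1$. For all sufficiently large $n$ there is a $\sigma$-structure $\strucB$ with $n$ elements such that every d-representation of $\Hom(\strucA,\strucB)$ has size $\Omega\big((n/\log n)^{w+1}\big)$.
\end{theorem}

\begin{proof}
Let $k$ and $m$ be as in Section~\ref{s:lower}. The proofs of Lemma~\ref{lem:pinned} and of~\eqref{eq:count} use only properties (i) and (ii) of a symmetric relation $\perp$, for some $q\ge1$.

Let $\perp$ be a random reflexive symmetric relation on an $n$-element set $B$, in which each pair of distinct elements is related independently with probability $1/2$. Define $\strucB$ from $\perp$ as in Section~\ref{ss:instance}, so that (i) holds. Put $t:=\lceil3\log_2 n\rceil$ and $q:=2t$.

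If (ii) fails, there are disjoint $t$-element sets $X\perp Y$. This has probability at most $n^{2t}2^{-t^2}\le n^{-t}$. If $\strucB$ is disconnected, then two elements have no common neighbour, which has probability at most $n^2(3/4)^{n-2}$. For large $n$ these two probabilities sum to less than $2^{-m-1}$.

Each map $A\to B$ is a homomorphism with probability at least $2^{-m}$. So the fraction $\rho\in[0,1]$ of maps that are homomorphisms has expectation at least $2^{-m}$. It follows that for some outcome $\strucB$ is connected, (ii) holds and $\rho\ge2^{-m-1}$. For this outcome, \eqref{eq:count} gives $\|C\|\ge2^{-m-1}\big(n/(2t)\big)^{w+1}$ for every d-representation $C$.
\end{proof}

\end{document}
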